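\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,times}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LR}{\mathrm{L}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\dd}{\,\mathrm{d}}

\title{The exact worst-case crossing probability of the\\ sequential generalized likelihood ratio statistic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the largest possible null probability, over all sub-$\psi$ families of distributions, that the one-sided generalized likelihood ratio (GLR) statistic for a mean ever crosses a given boundary. No condition on the boundary is needed. If the hypotheses are not separated, the answer is the probability that $n\min(E_1,\dots,E_n)$ crosses the same boundary, where the $E_i$ are independent standard exponentials. In general, it is an empty-rectangle probability for a planar Poisson process. This replaces the stitching bound of Shin, Ramdas and Rinaldo by the optimal one, and it yields a necessary and sufficient series criterion for universally valid boundaries. For an individual family, we prove a nonasymptotic form of Kolmogorov's integral test whose constant is asymptotically exact in every exponential family.
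\end{abstract}

\section{Introduction}

Let $X_1,X_2,\dots$ be a stream of real observations with unknown mean $\mu$. Suppose that we wish to test
\[
H_0:\mu\le\mu_0\quad\text{vs.}\quad H_1:\mu>\mu_1,\qquad \mu_1\ge\mu_0,
\]
with a procedure that is allowed to sample forever. The sequential GLR (SGLR) test rejects as soon as the logarithm of the GLR statistic $\GL_n$ reaches a boundary $g(n)$. Its type-1 error is therefore
\begin{equation}\label{eq:cross}
\PP\left(\exists n\ge1:\ \log\GL_n\ge g(n)\right).
\end{equation}
At a single time $n$, Chernoff's inequality gives the bound $e^{-g(n)}$, whatever the underlying family of distributions. Our aim is to find the exact time-uniform counterpart of this inequality.

Let $D_1$ be the divergence between $\mu_1$ and $\mu_0$. For exponential families and constant $g$, Lorden \cite{Lorden73} bounded \eqref{eq:cross} by $(1+g/D_1)e^{-g}$. Shin, Ramdas and Rinaldo \cite[Theorem 1]{SRR} treated the nonparametric sub-$\psi_M$ families and all nondecreasing $g$ for which $g(t)/t$ decreases to zero. When $D_1<g(1)$, their bound is
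\begin{equation}\label{eq:SRR}
\inf_{\eta>1}\sum_{k=1}^{K_\eta}e^{-g(\eta^k)/\eta},\qquad K_\eta:=\inf\{k:\ g(\eta^k)\le D_1\eta^k\}.
\end{equation}
Like \eqref{eq:SRR}, the bound $e\lceil g\log N\rceil e^{-g}$ of Garivier and Capp\'e \cite{GC,Garivier} for the times $n\le N$ is obtained by stitching line-crossing inequalities. Garivier \cite{Garivier} lowered it to $\sqrt e\lceil\frac12\sqrt g\log N\rceil e^{-g}$ when the rate function is log-concave. Using mixture martingales, Kaufmann and Koolen \cite{KK} obtained a boundary valid in all one-parameter exponential families, of the form $3\log(1+\log n)+\mathcal C(\log(1/\alpha))$. Bounds whose constants depend on the family appear in \cite{Maillard,Howard}, and a large-sample calibration on finite windows appears in \cite{MW}. To our knowledge, the best bound valid for all families has not been identified before.

Our contributions are as follows; see also Table~\ref{tab}.
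\begin{enumerate}
\item For every boundary $g$ and every $D_1\ge0$, we compute the supremum of \eqref{eq:cross} over all sub-$\psi_M$ families and null distributions (Theorems~\ref{thm:upper} and~\ref{thm:sharp}). For $D_1=0$ the inequality reads
\begin{equation}\label{eq:headline}
\PP\left(\exists n:\ \log\GL_n\ge g(n)\right)\le\PP\Big(\exists n:\ n\min_{i\le n}E_i\ge g(n)\Big),
\end{equation}
and it cannot be improved even for i.i.d.\ samples from exponential families.
\item We derive explicit consequences. The Garivier--Capp\'e bound becomes $(1+g\log N)e^{-g}$, and the order $g$ of the prefactor cannot be lowered without a condition on the family. The boundary $\log\log n+c\log\log\log n+O(1)$ can be made valid for all families if and only if $c>2$.
\item For a given family, we prove a bound in terms of a single curvature index (Theorem~\ref{thm:index}). For sub-Gaussian data it equals $e^{-g(1)}+\frac1{2\sqrt\pi}\int_1^\infty\sqrt{g(t)}\,e^{-g(t)}\dd t/t$, and the constant $1/(2\sqrt\pi)$ is optimal.
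\end{enumerate}

The right side of \eqref{eq:headline} is a classical object. Robbins and Siegmund \cite{RS72} studied boundary crossings of the running minimum by martingale methods, and Klass \cite{Klass} gave their series criterion its final form. What is new here is that this process dominates every GLR statistic. Our upper bounds use the method of mixtures \cite{RS70} together with the tangent-line picture of \cite{SRR}. Choosing the mixture to fit a prescribed boundary is the idea of the inverse method of images for Brownian motion \cite{Lerche}, which is treated as a linear program in \cite{CHK}. In our problem the linear program has an explicit solution.

Section~\ref{sec:setup} defines the statistic and its extremal counterpart. Section~\ref{sec:tests} contains the main results and their consequences for testing, and Section~\ref{sec:family} treats individual families. The proofs are in the appendices.

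\section{The GLR-like statistic and its extremal counterpart}\label{sec:setup}

We use the framework of \cite{SRR}. A \emph{sub-$\psi_M$ family} is specified by an open interval $M$ and convex functions $(\psi_\mu)_{\mu\in M}$. These are finite and strictly convex on a common interval, and differentiable on its interior, which contains $0$. They satisfy $\psi_\mu(0)=0$ and $\psi_\mu'(0)=\mu$. The conjugates $\psi_\mu^*$ are finite and differentiable on $M$, and they preserve order: $\psi^*_{\mu'}(z)\ge\psi_\mu^*(z)$ whenever $\mu$ lies between $\mu'$ and $z$. A distribution with mean $\mu$ belongs to the family if it is supported in $\overline M$ and its cumulant generating function is at most $\psi_\mu$. Examples are the exponential families and the sub-Gaussian and sub-gamma classes.

Fix $\mu_0\le\mu_1$ in $M$ and write
\[
\psi:=\psi_{\mu_0},\qquad I:=\psi^*,\qquad D_1:=I(\mu_1),\qquad \bar D:=\sup_{z\in M,\,z>\mu_0}I(z).
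\]
The function $I$ vanishes at $\mu_0$ and is strictly increasing to the right of it. We extend it to $\overline M$ by continuity. With $S_n=X_1+\dots+X_n$ and $\bar X_n=S_n/n$, the LR-like and GLR-like statistics are
\[
\LR_n(z):=\exp\left\{n\left[I(z)+I'(z)(\bar X_n-z)\right]\right\},\qquad \GL_n:=1\vee\sup_{z\in M,\,z>\mu_1}\LR_n(z).
\]
Equivalently, $\log\LR_n(z)=\lambda S_n-n\psi(\lambda)$ with $\lambda=I'(z)$. By the convexity of $I$,
\begin{equation}\label{eq:closed}
\log\GL_n=\begin{cases}nI(\bar X_n)&\text{if }\bar X_n\ge\mu_1,\\ \left[\log\LR_n(\mu_1)\right]_+&\text{if }\bar X_n<\mu_1.\end{cases}
\end{equation}

\begin{definition}
An adapted $\overline M$-valued process $(X_n)$ is \emph{null} if $\EE\,\LR_\tau(z)\le1$ for every $z\in M$ with $z>\mu_0$ and every bounded stopping time $\tau$.
\end{definition}

Independent observations from the family with means at most $\mu_0$ form a null process (Appendix~\ref{app:facts}). So do the processes with time-varying conditional means considered in \cite{SRR}, since their LR-like statistics are shown there to be dominated by supermartingales.

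\subsection{Empty rectangles of a Poisson process}

A \emph{boundary} is any function $g:\mathbb N\to(0,\infty]$. We call $n$ a \emph{look} if $g(n)<\infty$, and we ignore all other times. To each look we attach a rectangle of area $g(n)$:
\begin{equation}\label{eq:rect}
R_n:=(0,t_n]\times(0,d_n),\qquad t_n:=\min\left\{n,\frac{g(n)}{D_1}\right\},\qquad d_n:=\max\left\{\frac{g(n)}n,D_1\right\}.
\end{equation}
Here $t_n=n$ if $D_1=0$. Take a unit-rate Poisson process on $(0,\infty)^2$, and define
\[
\Psi(g,D_1):=\PP\left(\text{some $R_n$ contains no Poisson point}\right).
\]
Let $Y_t$ be the height of the lowest point in $(0,t]\times(0,\infty)$, and let $E_i$ be that of the lowest point in $(i-1,i]\times(0,\infty)$. The $E_i$ are independent standard exponentials and $Y_n=\min_{i\le n}E_i$. Thus $\Psi(g,0)$ is the right side of \eqref{eq:headline}.

\section{Optimal calibration of SGLR-like tests}\label{sec:tests}

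\begin{theorem}\label{thm:upper}
For every sub-$\psi_M$ family, every null process and every boundary $g$,
\[
\PP\left(\exists n\ge1:\ \log\GL_n\ge g(n)\right)\le\Psi(g,D_1).
\]
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let a boundary $g$, a number $D_1\ge0$ and $\epsilon>0$ be given. There are a sub-$\psi_M$ family, means $\mu_0\le\mu_1$ with $I(\mu_1)=D_1$, and independent observations from the family with mean $\mu_0$, such that
\[
\PP\left(\exists n\ge1:\ \log\GL_n\ge g(n)\right)\ge\Psi(g,D_1)-\epsilon.
\]
If $D_1=0$, the observations can be taken i.i.d.\ from an exponential family with finite support.
\end{theorem}

Hence every valid bound on \eqref{eq:cross} that depends only on $g$ and $D_1$, including \eqref{eq:SRR}, is at least $\Psi(g,D_1)$. A boundary gives a level $\alpha$ test in all families exactly when $\Psi(g,D_1)\le\alpha$.

The proof of Theorem~\ref{thm:upper} mixes the LR-like statistics according to the law of the height of the \emph{last} empty rectangle. For Theorem~\ref{thm:sharp}, we spread the atoms of a distribution so far apart that a sum is governed by its smallest term. This is the phenomenon studied by Darling \cite{Darling}.

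\begin{remark}
The value of $\Psi$ can be computed without simulation. With finitely many looks, discard duplicate rectangles and those that contain another one. Let the remaining ones have widths $s_1<\dots<s_K$ and heights $y_1>\dots>y_K$. Then $\Psi=w_1+\dots+w_K$, where the $w_j$ solve the triangular system
\begin{equation}\label{eq:system}
\sum_{j=k}^Kw_je^{s_ky_j}=1,\qquad k=1,\dots,K.
\end{equation}
The case of infinitely many looks is the increasing limit of the finite ones.
\end{remark}

For explicit bounds we return to the boundaries of \cite{SRR}. Call $g:[m,\infty)\to(0,\infty)$ \emph{regular} if it is nondecreasing and $g(t)/t$ is nonincreasing with limit zero. We write $g(\infty)$ for the limit of $g$.

\begin{proposition}\label{prop:explicit}
Let $g$ be regular, and let the looks be the integers in $[m,N]$, where $m\in\mathbb N$ and $m\le N\le\infty$. Put $T:=N\wedge\inf\{t\ge m:g(t)\le D_1t\}$. Then
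\[
\Psi(g,D_1)\le e^{-g(T)}+\min\left\{\sum_{m\le n<T}\left(1-e^{-g(n)/n}\right)e^{-g(n)},\ \int_m^Tg(t)e^{-g(t)}\frac{\dd t}t\right\}.
\]
\end{proposition}

\subsection{Constant boundaries}

For well-separated hypotheses and a constant $g>D_1>0$, we have $T=g/D_1$, and so
\[
\PP\left(\exists n\ge1:\ \log\GL_n\ge g\right)\le e^{-g}\min\left\{\left\lceil\frac g{D_1}\right\rceil,\ 1+g\log\frac g{D_1}\right\}.
\]
The first term in the minimum implies Lorden's bound. The second has the logarithmic dependence on $D_1$ found in \cite{SRR}. Without separation, a constant boundary can be used on a finite window, and there the explicit bound is exact to first order.

\begin{corollary}\label{cor:window}
Let $D_1=0$, let the looks be $m,\dots,N$ with $R:=N/m>1$, and let $g$ be constant. Then
\[
\frac{\log R}{e^g/m+\int_{g/R}^gu^{-1}e^u\dd u}\ \le\ \Psi(g,0)\ \le\ (1+g\log R)\,e^{-g}.
\]
In particular, $\Psi(g,0)\sim ge^{-g}\log R$ if $R$ is fixed, $g\to\infty$ and $m/g\to\infty$.
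\end{corollary}

In this regime the stitching bounds are too large by the factor $e$. By Theorem~\ref{thm:sharp}, the corollary also shows that no prefactor of order $\sqrt g$ is valid uniformly over exponential families.

\subsection{Tests with no separation}

Throughout this subsection $\mu_1=\mu_0$.

\begin{corollary}\label{cor:series}
Let $g$ be regular on $[1,\infty)$. If $\sum_ng(n)e^{-g(n)}/n<\infty$, then $\Psi(g+C,0)\to0$ as $C\to\infty$. Otherwise $\Psi(g+C,0)=1$ for every $C\ge0$.
\end{corollary}

For $g(n)=\log\log n+c\log\log\log n+O(1)$, the series converges if and only if $c>2$. In contrast, \eqref{eq:SRR} is infinite whenever $g(n)\sim\log\log n$. To obtain a closed form, let $W(x)$ be the solution $w\ge1$ of $w-\log w=x$, and set
\[
g_\alpha(t):=W\big(\log(1/\alpha)+\log u_t+2\log\log u_t\big),\qquad u_t:=e+\log t.
\]

\begin{corollary}\label{cor:size}
Let $\alpha\le1/3$. The test $\tau_\alpha:=\inf\{n:\log\GL_n\ge g_\alpha(n)\}$ has level $\alpha$ in every sub-$\psi_M$ family. If the observations are i.i.d.\ with mean $\mu>\mu_0$ in $M$ and variance $\sigma^2$, then
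\[
\EE\tau_\alpha\le t_\mu+1+\frac{4\sigma^2I'(\mu)^2}{I(\mu)^2},\qquad t_\mu:=\inf\{t\ge1:g_\alpha(t)\le tI(\mu)\}.
\]
\end{corollary}

In an exponential family, the right side is asymptotic to $\log\log(1/I(\mu))/I(\mu)$ as $\mu\downarrow\mu_0$. This matches Farrell's lower bound \cite{Farrell} up to the factor $1-\alpha$, as do certain mixture tests \cite{RS74}. The bound in \cite[Section 3.2]{SRR} is asymptotically more than eight times as large.

Because Theorem~\ref{thm:upper} allows arbitrary boundaries, it extends at once to several streams.

\begin{corollary}\label{cor:streams}
Let $\GL^1,\dots,\GL^K$ be the statistics of $K$ independent null processes, possibly in different families, and let $Y^1,\dots,Y^K$ be independent copies of $Y$. For every $g:\mathbb N^K\to(0,\infty]$,
\[
\PP\Big(\exists\mathbf n:\ \sum_j\log\GL^j_{n_j}\ge g(\mathbf n)\Big)\le\PP\Big(\exists\mathbf n:\ \sum_jn_jY^j_{n_j}\ge g(\mathbf n)\Big).
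\]
\end{corollary}

\section{Tighter bounds and confidence sequences for a given family}\label{sec:family}

The families in Theorem~\ref{thm:sharp} have rate functions whose slope grows very quickly. We now show that a limit on this growth reduces the prefactor from order $g$ to order $\sqrt g$. For $0<y<\bar D$, let $z_y>\mu_0$ solve $I(z_y)=y$, and put $\lambda_y:=I'(z_y)$.

\begin{definition}
The family has \emph{index at most} $a>0$ on an interval $J\subset(0,\bar D)$ if $y\mapsto\lambda_y/y^a$ is nonincreasing on $J$.
\end{definition}

Log-concavity of $I$ is the case $a=1$. If $\psi''$ is continuous and positive, the condition says that
\[
\int_0^\lambda s\psi''(s)\dd s\le a\lambda^2\psi''(\lambda)\qquad\text{for }\lambda=\lambda_y,\ y\in J.
\]
So $a=1/2$ works on all of $(0,\bar D)$ when $\psi''$ is nondecreasing for $\lambda\ge0$. This covers the sub-Gaussian and sub-gamma classes and the right tails of the Poisson and gamma families. In an arbitrary exponential family, each $a>1/2$ works on some interval $(0,y_a]$.

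\begin{theorem}\label{thm:index}
Let $\mu_1=\mu_0$ and $1\le m\le N\le\infty$. Let $g$ be regular with $1/2\le g(m)<m\bar D$. Suppose that the index is at most $a$ on the range of $g(t)/t$ over $t\in[m,N]$. Then, for every null process,
\begin{equation}\label{eq:index}
\PP\left(\exists n\in[m,N]:\ \log\GL_n\ge g(n)\right)\le e^{-g(m)}+\sqrt{\frac a{2\pi}}\int_m^N\sqrt{g(t)}\,e^{-g(t)}\frac{\dd t}t.
\end{equation}
\end{theorem}

For $a=1/2$, the integral is the one in the Kolmogorov--Erd\H{o}s test. Its role in the asymptotics of Brownian crossing probabilities and of mixture boundaries is well known \cite{RS70,Lerche,Bal}. The point of \eqref{eq:index} is that it holds for every regular boundary with no error term, and with the following sharp constant.

\begin{proposition}\label{prop:brown}
Let the observations be i.i.d.\ with mean $\mu_0=\mu_1$ in any fixed exponential family, and let $R>1$. For constant boundaries,
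\[
\lim_{g\to\infty}\lim_{m\to\infty}\frac{\PP\left(\exists n\in[m,Rm]:\ \log\GL_n\ge g\right)}{\left(1+\sqrt{g/(4\pi)}\,\log R\right)e^{-g}}=1.
\]
\end{proposition}

\begin{remark}
A window may be split into pieces, with Proposition~\ref{prop:explicit} or Theorem~\ref{thm:index} applied to each. In any exponential family, one can use the former until $g(t)/t\le y_a$, and the latter afterwards with $a$ close to $1/2$. If $\mu_1>\mu_0$, then \eqref{eq:index} applies to the looks before the time $T$ of Proposition~\ref{prop:explicit}, and the remaining looks add at most $e^{-g(T)}$.
\end{remark}

Inverting these tests gives confidence sequences. For example, let the data be $\sigma^2$-sub-Gaussian with mean $\mu$. If $g\ge1/2$ satisfies $(1+\sqrt{g/(4\pi)}\log(N/m))e^{-g}\le\alpha$, then
\[
\PP\left(\mu>\bar X_n-\sigma\sqrt{2g/n}\ \text{ for all }n\in[m,N]\right)\ge1-\alpha.
\]
For $\alpha=0.025$ and the window $[1,10^5]$ used in \cite{SRR}, the stitching bound requires $g\approx9.3$. Corollary~\ref{cor:window} gives $g\approx8.3$ in every family, and the sub-Gaussian bound above gives $g\approx5.9$.

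\section{Discussion}\label{sec:discussion}

Theorems~\ref{thm:upper} and~\ref{thm:sharp} completely solve the problem of calibrating the one-sided SGLR-like test without knowledge of the family. Table~\ref{tab} compares our bounds with earlier ones.

\begin{table}[ht]
\centering\small
\caption{One-sided crossing probabilities. The last three rows concern a constant $g$ and the looks $1,\dots,N$. The last two assume $1/2\le g<\bar D$.}\label{tab}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lll}
\toprule
Setting&Earlier bound&This paper\\
\midrule
All families&\eqref{eq:SRR}, for regular $g$&$\Psi(g,D_1)$, optimal for every $g$\\
All families&$e\lceil g\log N\rceil e^{-g}$ \cite{GC,Garivier}&$(1+g\log N)e^{-g}$\\
Log-concave $I$&$\sqrt e\lceil\frac12\sqrt g\log N\rceil e^{-g}$ \cite{Garivier}&$(1+\sqrt{g/(2\pi)}\log N)e^{-g}$\\
Sub-Gaussian&$\inf_{\eta>0}\lceil\log_{1+\eta}N\rceil e^{-(1-\eta^2/16)g}$ \cite{Garivier}&$(1+\sqrt{g/(4\pi)}\log N)e^{-g}$\\
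\bottomrule
\end{tabular}
\end{table}

Two questions remain. First, for a fixed family we have not found the exact worst case. We have shown Theorem~\ref{thm:index} to be sharp only for $a=1/2$ and in the limit of Proposition~\ref{prop:brown}, where the overshoot of the boundary is negligible. Second, two-sided bounds follow from ours by adding the bounds for the two sides, but we do not know the optimal two-sided bound.

\appendix

\section{Properties of LR-like statistics}\label{app:facts}

We first check that the usual null hypothesis gives null processes. Let $X$ belong to the family with mean $\mu\le\mu_0$ and cumulant generating function $\phi$. Let $z>\mu_0$ and $\lambda=I'(z)>0$. We have $\phi^*\ge0$ everywhere, $\phi^*=\infty$ outside $\overline M$, and $\phi^*\ge\psi_\mu^*\ge I$ on $\overline M\cap[\mu_0,\infty)$. Hence
\[
\phi(\lambda)=\sup_x\{\lambda x-\phi^*(x)\}\le\sup_{x\ge\mu_0}\{\lambda x-I(x)\}=\lambda z-I(z).
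\]
So $\LR_n(z)$ is a supermartingale starting at one when the observations are independent.

For $0<y<\bar D$, write $\ell_y(x):=y+\lambda_y(x-z_y)$, so that $\log\LR_n(z_y)=n\ell_y(\bar X_n)$. The function $\ell_y$ is increasing, and $\ell_y(z_y)=y$.

\begin{lemma}\label{lem:constraint}
For a null process, let $\tau$ be the first look with $\log\GL_n\ge g(n)$, and let $p_n:=\PP(\tau=n)$. Then, for every $y>0$ with $y\ge D_1$,
\[
\sum_{n:\,d_n\ge y}p_ne^{t_ny}\le1.
\]
\end{lemma}

\begin{proof}
Suppose first that $y<\bar D$. We claim that $\log\LR_n(z_y)\ge t_ny$ on $\{\tau=n\}$ whenever $d_n\ge y$. There are two cases in \eqref{eq:closed}.

If $\bar X_n\ge\mu_1$, then $I(\bar X_n)\ge\max\{g(n)/n,D_1\}=d_n\ge y$. Thus $\bar X_n\ge z_y$, and $\log\LR_n(z_y)\ge ny\ge t_ny$.

If $\bar X_n<\mu_1$, then $0<g(n)\le\log\LR_n(\mu_1)\le nD_1$. This forces $y=d_n=D_1$, and $\log\LR_n(z_y)\ge g(n)=t_ny$.

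The lemma now follows from $\EE\,\LR_{\tau\wedge k}(z_y)\le1$ by letting $k\to\infty$. Since $D_1<\bar D$, the case $y=\bar D<\infty$ follows by letting $y\uparrow\bar D$. Finally, the two cases show that $p_n=0$ if $d_n>\bar D$, so the sum vanishes for $y>\bar D$.
\end{proof}

\section{Proofs of theorems}

\subsection{Proof of Theorem~\ref{thm:upper}}

By monotone convergence we may assume that there are finitely many looks. Let
\begin{equation}\label{eq:minimal}
B_k=(0,s_k]\times(0,y_k),\qquad s_1<\dots<s_K,\qquad y_1>\dots>y_K,
\end{equation}
be the distinct rectangles among the $R_n$ that are minimal under inclusion. Some $R_n$ is empty if and only if some $B_k$ is empty. Let $J$ be the largest $k$ such that $B_k$ is empty, with $J=0$ if there is none. Put $w_j:=\PP(J=j)$, so that $\Psi(g,D_1)=\sum_{j=1}^Kw_j$.

The event $\{J=j\}$ depends only on the points of height less than $y_j$. On this event, for $k\le j$, the rectangle $B_k$ is empty if and only if $(0,s_k]\times[y_j,y_k)$ is empty. By independence,
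\[
e^{-s_ky_k}=\PP(B_k\text{ is empty})=\sum_{j=k}^Kw_je^{-s_k(y_k-y_j)}.
\]
This is \eqref{eq:system}.

Each $R_n$ contains some $B_k$, which means that $t_n\ge s_k$ and $d_n\ge y_k$. Therefore
\[
\sum_{j:\,y_j\le d_n}w_je^{t_ny_j}\ge\sum_{j=k}^Kw_je^{s_ky_j}=1.
\]
Multiply by $p_n$, sum over $n$, and apply Lemma~\ref{lem:constraint} at each $y_j$:
\[
\PP(\tau<\infty)=\sum_np_n\le\sum_{j=1}^Kw_j\sum_{n:\,d_n\ge y_j}p_ne^{t_ny_j}\le\sum_{j=1}^Kw_j=\Psi(g,D_1).\tag*{\qed}
\]

\subsection{Proof of Theorem~\ref{thm:sharp}}

By monotone convergence it again suffices to treat finitely many looks. Let $B_k$ in \eqref{eq:minimal} come from the look $n_k$, so that $g(n_k)=s_ky_k$. For $k<K$ we have $y_k>D_1$, and so $s_k=n_k$. Write $D:=y_K\ge D_1$ and $T:=s_K\le n_K$. If $D_1=0$, then $T=n_K$. Fix $\delta>0$. All limits below are taken as a parameter $r$ tends to infinity.

\medskip\noindent\textbf{The distributions.} Define
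\[
h(x):=-r^{\,j(x)-K+1/2},\qquad j(x):=\#\{k:\ x<y_k+\delta\}.
\]
For each $k$ we have
\begin{equation}\label{eq:scales}
-r^{-1/2}\le r^{K-k}h(x)<0\ \text{ if }x\ge y_k+\delta,\qquad r^{K-k}h(x)\le-r^{1/2}\ \text{ otherwise.}
\end{equation}
Let $P$ be the law of $h(E_1)$, let $\mu_0$ be its mean, and let $\phi_P$ be its cumulant generating function. By \eqref{eq:scales}, $\mu_0\to-\infty$ and
\[
\phi_P(ur^{K-k})\to-(y_k+\delta)\qquad\text{for each fixed }u>0.
\]
For $\theta\in[0,1)$, let $Q_\theta$ be the two-point law with mean $\mu_0$ that puts mass $e^{-\theta D-\delta}$ at $-(1-\theta)D$. Its other atom tends to $-\infty$. Thus, for fixed $u>0$ and $j\ge1$,
\[
\phi_{Q_\theta}(u)\to-\delta-\theta D-u(1-\theta)D,\qquad \phi_{Q_\theta}(r^j)\to-\infty.
\]

\medskip\noindent\textbf{The observations.} If $T=n_K$, put $\theta_i:=1$ for all $i$. Otherwise put $\theta_i:=\min\{1,(T-i+1)_+\}$. In both cases $\theta_i=1$ for $i\le T$, and $\sum_{i\le n_K}\theta_i=T$.

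If $\theta_i=1$, set $X_i:=h(E_i)$. If $\theta_i<1$, toss an independent coin with success probability $e^{-\delta}$. Let $X_i$ be the upper atom of $Q_{\theta_i}$ if the coin succeeds and $(i-1,i-1+\theta_i]\times(0,D)$ is empty, and let it be the lower atom otherwise. The $X_i$ are independent, with laws $P$ or $Q_{\theta_i}$.

\medskip\noindent\textbf{The family.} If $T=n_K$, take the exponential family generated by $P$. Then $\psi=\phi_P$ and $\bar D=y_1+\delta>D_1$.

Otherwise, let $\phi$ be the maximum of the cumulant generating functions of the $X_i$, of which there are at most three. It is convex, with $\phi(0)=0$ and $\phi'(0)=\mu_0$. With $U$ uniform on $[1-\eta,1+\eta]$, set
\[
\psi(\lambda):=\EE\,\phi(\lambda U)+\eta\lambda^2.
\]
This function is differentiable, strictly convex and superlinear, and $\psi(0)=0$, $\psi'(0)=\mu_0$. Jensen's inequality gives $\psi\ge\phi$. Choose $\eta>0$ so small that $\psi\le\phi+1/r$ on $[0,r^K]$. The functions $\psi_\mu(\lambda):=\psi(\lambda)+(\mu-\mu_0)\lambda$ define a sub-$\psi_{\mathbb R}$ family that contains the laws of all the $X_i$, and $\bar D=\infty$.

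In either case, we can choose $\mu_1\ge\mu_0$ with $I(\mu_1)=D_1$, and we have
\begin{equation}\label{eq:limits}
\psi(r^{K-k})\to-(y_k+\delta)\ \text{ for }k<K,\qquad \psi(u)\to-(D+\delta)\ \text{ for each }u>1.
\end{equation}
Fix $u:=1+\delta/D$. By convexity, \eqref{eq:limits} implies $\psi'(u)\to0$. Hence $I(\psi'(u))=u\psi'(u)-\psi(u)\to D+\delta>D_1$, so that $\psi'(u)>\mu_1$ for large $r$. It follows that, for large $r$,
\[
\log\GL_n\ge\lambda S_n-n\psi(\lambda)\qquad\text{for all }\lambda\ge u\text{ and all }n.
\]

\medskip\noindent\textbf{The crossing.} Let $G$ be the event that all coins up to time $n_K$ succeed and that $(0,n_K]\times\bigcup_k[y_k,y_k+\delta)$ is empty. Then $\PP(G^c)\le(K+1)n_K\delta$. Suppose that $G$ occurs and that $B_k$ is empty. The $o(1)$ terms below are deterministic.

If $k<K$, then $X_i=h(E_i)$ and $E_i\ge y_k+\delta$ for all $i\le n_k$. Taking $\lambda=r^{K-k}$ and using \eqref{eq:scales} and \eqref{eq:limits}, we get
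\[
\log\GL_{n_k}\ge n_k(y_k+\delta)-o(1)=g(n_k)+n_k\delta-o(1).
\]
If $k=K$, then $S_{n_K}\ge-n_Kr^{-1/2}-(n_K-T)D$. Taking $\lambda=u$, we get
\[
\log\GL_{n_K}\ge-(n_K-T)(D+\delta)+n_K(D+\delta)-o(1)=g(n_K)+T\delta-o(1).
\]
So for large $r$ the crossing probability is at least $\Psi(g,D_1)-(K+1)n_K\delta$. Since $\delta$ is arbitrary, the theorem follows. \qed

\subsection{Proof of Theorem~\ref{thm:index}}

We may assume that $N<\infty$. Put $c:=1+a$ and
\[
\varphi(v):=\frac a{c^2}\left(e^{cv}-1-cv\right).
\]
The first lemma bounds the loss from using a tangent line at the wrong point.

\begin{lemma}\label{lem:tangent}
If the index is at most $a$ on an interval containing $y$ and $d$, then
\[
\ell_y(z_d)\ge d\,[1-\varphi(\log(y/d))].
\]
\end{lemma}

\begin{proof}
The derivative of $x\mapsto z_x$ is $1/\lambda_x$. Also, $\lambda_y/\lambda_x\ge(y/x)^a$ for $x\ge y$, with the reverse inequality for $x\le y$. Whichever of $y$ and $d$ is larger, it follows that
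\[
\ell_y(z_d)=y+\int_y^d\frac{\lambda_y}{\lambda_x}\dd x\ge y+\int_y^d\Big(\frac yx\Big)^a\dd x=d\,H(\log(y/d)),
\]
where $H(v):=e^v+e^{av}\int_v^0e^{(1-a)s}\dd s$. We have $H(0)=1$ and $H'=a(H-e^v)$. The sign of $H'(v)$ is opposite to that of $v$, so $H\le1$.

The function $f:=1-H$ satisfies $f(0)=f'(0)=0$ and $f''=aH+cf'\le a+cf'$. On the other hand, $\varphi(0)=\varphi'(0)=0$ and $\varphi''=a+c\varphi'$. Hence $e^{-cv}(\varphi-f)'$ is nondecreasing and vanishes at $0$. Thus $\varphi-f$ attains its minimum, which is zero, at $v=0$.
\end{proof}

For $G>0$ define
\[
k_G(v):=e^{-G\varphi(v)},\qquad A_\pm(G):=\int_0^\infty k_G(\pm v)\dd v,\qquad \kappa(G):=\sqrt{\frac{aG}{2\pi}},\qquad b(G):=\kappa(G)A_+(G).
\]

\begin{lemma}\label{lem:kernel}
\begin{enumerate}
\item[(i)] $\kappa(G)[A_+(G)+A_-(G)]\ge1$.
\item[(ii)] $b$ is nondecreasing and at most $1/2$. Both $\kappa(G)e^{-G}$ and $b(G)e^{-G}$ are nonincreasing for $G\ge1/2$.
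\item[(iii)] For $x\ge0$, $\int_x^\infty k_G(\pm v)\dd v\le A_\pm(G)\,k_G(\pm x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $q:=aG/c^2$. The substitution $x=qe^{cv}$ gives $A_++A_-=c^{-1}e^qq^{-q}\Gamma(q)$. By Stirling's lower bound, this is at least $c^{-1}\sqrt{2\pi/q}=1/\kappa(G)$.

(ii) We have $b(G)=\sqrt{a/(2\pi)}\int_0^\infty\exp\{-G\varphi(x/\sqrt G)\}\dd x$. The ratio $\varphi(v)/v^2$ is increasing and at least $a/2$ for $v>0$, which gives the first claim. The second holds because $\sqrt Ge^{-G}$ and $A_+(G)$ are nonincreasing for $G\ge1/2$.

(iii) Since $\varphi$ is convex and $\varphi(0)=0$, we have $\varphi(\pm(x+v))\ge\varphi(\pm x)+\varphi(\pm v)$ for $x,v\ge0$. Now integrate over $v$.
\end{proof}

A regular boundary is locally Lipschitz. Put $d(s):=g(s)/s$ and $v(s):=\log d(s)$, so that $-1/s\le v'(s)\le0$ almost everywhere. Let $\beta:=b(g(m))$. With $\delta_s$ denoting a unit mass at $s$, define three measures on $[m,N]$:
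\begin{gather*}
w_0(\mathrm ds):=\kappa(g(s))e^{-g(s)}\frac{\dd s}s,\qquad w_+:=\beta e^{-g(m)}\delta_m,\\
w_-(\mathrm ds):=(1-\beta)\left[g'(s)e^{-g(s)}\dd s+e^{-g(N)}\delta_N(\mathrm ds)\right].
\end{gather*}
The total mass of $w:=w_0+w_++w_-$ is the right side of \eqref{eq:index}. Set
\[
Z_n:=\int\LR_n(z_{d(s)})\,w(\mathrm ds).
\]
By Tonelli's theorem, $\EE Z_\tau$ is at most this mass for every bounded stopping time $\tau$. It therefore suffices to show that $Z_n\ge1$ whenever $n\in[m,N]$ and $\log\GL_n\ge g(n)$.

Fix such an $n$, and write $G:=g(n)$ and $k(s):=k_G(v(s)-v(n))$. Since $\bar X_n\ge z_{d(n)}$, Lemma~\ref{lem:tangent} gives $\LR_n(z_{d(s)})\ge e^Gk(s)$. We bound the contributions of $s\le n$ and $s\ge n$ separately.

\medskip\noindent\textbf{Earlier times.} For $s\le n$ we have $1/2\le g(s)\le G$. Let $x:=v(m)-v(n)\ge0$. By Lemma~\ref{lem:kernel}(ii), the inequality $1/s\ge|v'(s)|$, and Lemma~\ref{lem:kernel}(iii),
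\[
\int_{[m,n]}e^Gk\dd(w_0+w_+)\ge\kappa(G)\int_0^xk_G(v)\dd v+b(G)k_G(x)\ge\kappa(G)A_+(G)=b(G).
\]

\medskip\noindent\textbf{Later times.} Let $\rho:=(1-b(G))/A_-(G)$. By Lemma~\ref{lem:kernel}(i), $\rho\le\kappa(G)$. For $s\in[n,N]$ define
\[
F(s):=\rho\int_{-\infty}^{v(s)-v(n)}k_G(x)\dd x.
\]
Then $F(n)=1-b(G)$, and $-F'(s)\le\kappa(g(s))k(s)/s$ almost everywhere. By Lemma~\ref{lem:kernel}(iii) and (ii), we also have $F(s)\le(1-b(G))k(s)\le(1-\beta)k(s)$. Integrating the derivative of $e^{G-g(s)}F(s)$ gives
\[
1-b(G)=e^{G-g(N)}F(N)+\int_n^Ne^{G-g(s)}\left[g'(s)F(s)-F'(s)\right]\dd s\le\int_{[n,N]}e^Gk\dd(w_0+w_-).
\]
Since $w_0$ has no atoms, the two estimates add up to $Z_n\ge1$. \qed

\section{Proofs of propositions and corollaries}

\subsection{Proof of Proposition~\ref{prop:explicit}}

If $T=m$, every $R_n$ contains $R_m$, so $\Psi=e^{-g(m)}$. Suppose next that $m<T<\infty$, and let $A_t:=\{Y_t\ge g(t)/t\}$, an event of probability $e^{-g(t)}$. For a look $n<T$, the rectangle $R_n$ is empty exactly on $A_n$. For a look $n\ge T$, it contains $(0,T]\times(0,g(T)/T)$, so it can be empty only on $A_T$.

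Take any grid $m=s_1<\dots<s_K=T$ that contains all the integers in $[m,T]$. Then
\[
\Psi\le\PP\Big(\bigcup_jA_{s_j}\Big)\le e^{-g(T)}+\sum_{j<K}\PP(A_{s_j}\setminus A_{s_{j+1}}).
\]
Since $g(t)/t$ is nonincreasing, the event $A_{s_j}\setminus A_{s_{j+1}}$ requires a point in $(s_j,s_{j+1}]\times(0,g(s_j)/s_j)$. This region is disjoint from the one that determines $A_{s_j}$. Hence
\[
\PP(A_{s_j}\setminus A_{s_{j+1}})\le e^{-g(s_j)}\left(1-e^{-(s_{j+1}-s_j)g(s_j)/s_j}\right).
\]
The coarsest grid gives the sum in the proposition. Using $1-e^{-x}\le x$ and letting the mesh tend to zero gives the integral. The case $T=\infty$ follows by letting $N\to\infty$. \qed

\subsection{Proof of Corollary~\ref{cor:window}}

The upper bound is Proposition~\ref{prop:explicit}. For the lower bound, let $q_n$ be the probability that $n$ is the first look with $Y_n\ge g/n$. For $m\le j\le N$, decomposing the event $\{Y_j\ge g/j\}$ according to this first look gives
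\[
e^{-g}=\sum_{n=m}^jq_ne^{-(j-n)g/j},\qquad\text{that is,}\qquad \sum_{n=m}^jq_ne^{ng/j}=1.
\]
Divide by $j$ and sum over $j$. Since $e^{ng/j}/j$ decreases in $j$, comparison with an integral yields
\[
\log R\le\sum_{n=m}^Nq_n\sum_{j=n}^N\frac{e^{ng/j}}j\le\Psi(g,0)\left(\frac{e^g}m+\int_{g/R}^g\frac{e^u}u\dd u\right).
\]
For fixed $R$, the last integral is asymptotic to $e^g/g$. \qed

\subsection{Proof of Corollary~\ref{cor:series}}

If the series converges, then $g(\infty)=\infty$, and Proposition~\ref{prop:explicit} gives
\[
\Psi(g+C,0)\le e^{-C}\sum_n\frac{g(n)+C}n\,e^{-g(n)}\to0.
\]
If the series diverges for $g$, then it diverges for $g+C$, so we may take $C=0$. We show that almost surely $Y_n\ge g(n)/n$ infinitely often. If $g$ is bounded, this event has probability at least $e^{-g(\infty)}>0$, and the Hewitt--Savage law applies. If $g$ is unbounded, we use the following result.

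\begin{fact}[Klass \cite{Klass}]
Let $M_n$ be the maximum of $n$ i.i.d.\ copies of $\xi$. Let $(b_n)$ be nondecreasing, with $\pi_n:=\PP(\xi>b_n)\to0$ and $\PP(M_n\le b_n)\to0$. Then $\PP(M_n\le b_n\text{ infinitely often})=1$ if and only if $\sum_n\pi_ne^{-n\pi_n}=\infty$.
\end{fact}

Take $\xi=-E_1$ and $b_n=-g(n)/n$. Then $\PP(M_n\le b_n)=e^{-g(n)}\to0$. Moreover $\pi_n\sim g(n)/n$ and $n\pi_n\le g(n)$, so the series in the fact diverges. \qed

\subsection{Proof of Corollary~\ref{cor:size}}

Write $g=g_\alpha$. It is increasing and concave, because $W$ and its argument are. We have $g(1)\ge W(1+\log3)>3.25$, and so
\[
tg'(t)=\frac{g(t)}{g(t)-1}\cdot\frac{1+2/\log u_t}{u_t}\le\frac{3/e}{2.25}\,g(t)\le\frac{g(t)}2.
\]
Thus $g$ is regular. By construction $g(t)e^{-g(t)}=\alpha/(u_t\log^2u_t)$, whose integral against $\mathrm dt/t$ over $[1,\infty)$ is $\alpha$. Theorem~\ref{thm:upper} and Proposition~\ref{prop:explicit} give the level.

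Put $\gamma:=g'(t_\mu)$, and note that $\gamma\le I(\mu)/2$. The random walk $\log\LR_n(\mu)-\gamma n$ has steps with mean $\nu:=I(\mu)-\gamma\ge I(\mu)/2$ and variance $\sigma^2I'(\mu)^2$. By the concavity of $g$, the test has stopped by the time this walk exceeds $x:=g(t_\mu)-\gamma t_\mu$, where $0\le x\le\nu t_\mu$. Lorden's inequality \cite{Lorden70} bounds the expected overshoot by the second moment of a step divided by $\nu$. With Wald's identity, this gives
\[
\EE\tau_\alpha\le\frac x\nu+1+\frac{\sigma^2I'(\mu)^2}{\nu^2}\le t_\mu+1+\frac{4\sigma^2I'(\mu)^2}{I(\mu)^2}.\tag*{\qed}
\]

\subsection{Proof of Corollary~\ref{cor:streams}}

We may restrict $\mathbf n$ to a finite set. Condition on all streams but the first. The event then says that $\log\GL^1_n\ge\tilde g(n)$ for some $n$, where $\tilde g$ is a fixed function. If $\tilde g$ is positive, Theorem~\ref{thm:upper} shows that replacing $\log\GL^1_n$ by $nY^1_n$ does not decrease the conditional probability. Otherwise both conditional probabilities equal one. Now repeat the argument for each remaining stream. \qed

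\subsection{Proof of Proposition~\ref{prop:brown}}

We have $I(z)\sim(z-\mu_0)^2/(2\psi''(0))$ as $z\to\mu_0$. By Donsker's theorem, as $m\to\infty$ the numerator tends to
\[
\PP\Big(\max_{1\le t\le R}B_t/\sqrt t\ge\sqrt{2g}\Big),
\]
where $B$ is a standard Brownian motion. The process $e^{-s/2}B_{e^s}$ is stationary and Gaussian, with correlation $e^{-|s|/2}$. Pickands' theorem \cite[Chapter 12]{LLR} states that, as $x\to\infty$, its maximum over $[0,L]$ exceeds $x$ with probability asymptotic to $\frac12Lx\,e^{-x^2/2}/\sqrt{2\pi}$. For $L=\log R$ and $x=\sqrt{2g}$, this is $\sqrt{g/(4\pi)}\,e^{-g}\log R$. \qed

\end{document}
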